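# On invariant tree-decompositions that display all ends

Claude

*Autonomous unpublished manuscript*

## Abstract

An end of a graph is *thin* if it does not contain infinitely many disjoint rays. A vertex *dominates* it if no finite set of other vertices separates the two. Carmesin, Lehner and Möller proved that a connected graph with a single end, which is thin and undominated, has an automorphism-invariant tree-decomposition displaying that end. We prove this for any number of ends, with finite parts.

More generally, among the connected graphs in which no end is dominated by infinitely many vertices, we characterise those with an invariant tree-decomposition displaying all ends. For a single undominated end of arbitrary degree, the condition is that every finitely generated group of automorphisms has a finite orbit. As an application, we extend a dichotomy for automorphism groups conjectured by Halin to all connected graphs without thick ends.

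## 1 Introduction

A tree-decomposition *displays* the ends of a graph if they correspond bijectively to the ends of the decomposition tree, and the vertices that persist along a ray of the tree are those dominating the corresponding end. Precise definitions are in Section 2. The study of such decompositions goes back to Halin [12]. If symmetry is ignored, they are well understood through work of Carmesin [4], of Albrechtsen, Jacobs, Knappe and Pitz [1], and of Albrechtsen, Pitz and Schaut [2]. Those constructions start from a root and need not be invariant under automorphisms.

The known invariant constructions mostly serve to *distinguish* ends. Extending the work of Dunwoody and Krön [9], Carmesin, Hamann and Miraftab [5] distinguish the ends of any graph by an invariant tree of tree-decompositions. Elbracht, Kneip and Teegen [10] do so by an invariant nested set of separators. Jacobs and Knappe [14] obtain a single invariant tree-decomposition if the graph is locally finite and all its ends are thin. In all of these an end may remain inside a part.

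Carmesin, Lehner and Möller [6] showed how to display an end invariantly under three assumptions: it is the only end, it is thin, and it is undominated. The first can be dropped.

**Theorem 1.1.** *Every connected graph whose ends are all thin and undominated has an invariant tree-decomposition into finite parts that displays its ends and their degrees.*

The other two assumptions cannot be dropped, see Example 5.6. Our main result says exactly what has to replace them. A *cut* is a finite vertex set that separates some two vertices minimally. Two cuts *cross* if one separates two vertices of the other. Consider the following conditions on an end $\omega$ of $G$.

**(E1)** There is a sequence $(S_n)$ of cuts converging to $\omega$ such that every cut of $G$ is crossed by only finitely many of the sets $\gamma S_n$ with $\gamma\in\operatorname{Aut}(G)$ and $n\in\mathbb N$.

**(E2)** If a vertex $v$ does not dominate $\omega$, then no vertex orbit of the stabiliser of $v$ and $\omega$ in $\operatorname{Aut}(G)$ accumulates at $\omega$.

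Thin ends always satisfy (E1), and undominated ends always satisfy (E2).

**Theorem 1.2.** *Let $G$ be a connected graph in which no end is dominated by infinitely many vertices. The following are equivalent.*

1. *$G$ has an invariant tree-decomposition of finite adhesion that displays its ends.*
2. *$G$ has an invariant tree-decomposition into finite parts that displays its ends.*
3. *Every thick end satisfies (E1) and every dominated end satisfies (E2).*

*If these hold and all ends are thin, the decomposition in (2) can be chosen to display their degrees as well.*

The hypothesis holds whenever each end is thin or undominated, so Theorem 1.1 follows. We have no characterisation for graphs with an infinitely dominated end. The intermediate results on nested sets, however, hold for all connected graphs. One of them is the following, where $\Delta(\omega)$ is the vertex degree of $\omega$ plus the number of vertices dominating it.

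**Theorem 1.3.** *Every connected graph has an invariant set of pairwise non-crossing cuts that contains, for every thin end $\omega$, a sequence of cuts of size $\Delta(\omega)$ converging to $\omega$.*

The size $\Delta(\omega)$ is best possible for every end.

**Applications.** Halin conjectured that a one-ended graph with a thin end cannot have a countably infinite automorphism group. This was proved in [6]. It extends to any number of ends, dominated or not.

**Theorem 1.4.** *Let $G$ be a connected graph without thick ends. Either $\operatorname{Aut}(G)$ has at least $2^{\aleph_0}$ elements, or each of its infinite subgroups contains an element of infinite order that fixes two distinct ends.*

For one-ended graphs, Theorem 1.2 becomes a statement about finite orbits.

**Theorem 1.5.** *Let $G$ be a connected graph with only one end $\omega$. Suppose that the set $D$ of vertices dominating $\omega$ is finite, and let $C$ be the component of $G-D$ in which $\omega$ lies. Then $G$ has an invariant tree-decomposition displaying $\omega$ if and only if*

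1. *every finitely generated subgroup of $\operatorname{Aut}(G)$ has a finite orbit in $C$, and*
2. *$V(G)=C\cup D$, or $\operatorname{Aut}(G)$ itself has a finite orbit in $C$.*

The criterion also simplifies for locally finite graphs.

**Theorem 1.6.** *A connected locally finite graph has an invariant tree-decomposition displaying its ends if and only if every thick end can be separated from every finite vertex set $X$ by a finite set that avoids all images of $X$ under automorphisms.*

Section 2 fixes notation. Section 3 proves Theorem 1.3. Section 4 shows that the sequences in (E1), given for one end at a time, can be replaced by a single invariant nested set. Section 5 turns that set into a tree and proves Theorem 1.2. The applications are in Sections 6 and 7. Three preliminary lemmas are variants of known facts, and their proofs are in the appendix.

## 2 Preliminaries

Throughout, $G$ is a connected graph of any cardinality and $\Gamma=\operatorname{Aut}(G)$. *Invariant* means $\Gamma$-invariant, and *almost all* means all but finitely many. We identify components with their vertex sets and write $X+v$ for $X\cup\{v\}$. Other terminology follows [7].

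### 2.1 Cuts, rays and ends

Let $X$ be a finite vertex set. If $p$ is an end or a vertex outside $X$, then $C(X,p)$ is the component of $G-X$ in which $p$ lies. A component $C$ of $G-X$ is *full* if $N(C)=X$. We say that $X$ separates $p$ and $q$ *minimally* if $C(X,p)$ and $C(X,q)$ are distinct and full. Every finite set separating $p$ and $q$ has a subset doing so minimally.

Thus a *cut* is a finite set $S$ such that $G-S$ has at least two full components. It is *critical* if there are infinitely many. For a set $\mathcal S$ of cuts, $\mathcal S_{\le k}$ and $\mathcal S_{<k}$ consist of its members of size at most $k$ and less than $k$.

**Lemma 2.1.** *Let $\mathcal S$ be an infinite set of cuts that separate two given vertices minimally. Then there is an infinite vertex set $Y$ each of whose finite subsets is contained in a member of $\mathcal S$. In particular, the members of $\mathcal S$ have unbounded size.*

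The last assertion is due to Halin, see [6, Lemma 2.1].

A finite set $X$ *shields* an end $\omega$ from a set $Y$ if $C(X,\omega)\cap Y=\emptyset$. For finite $Y$ this means $C(X,\omega)\subseteq C(Y,\omega)$. Finite sets $X_n$ *converge* to $\omega$ if every vertex lies in only finitely many $C(X_n,\omega)$. In that case, any finite sets $X_n'$ shielding $\omega$ from $X_n$ converge to $\omega$ too. A set of cuts *captures* $\omega$ if it contains a sequence converging to $\omega$.

A vertex set $W$ *accumulates* at $\omega$ if it meets $C(X,\omega)$ for every finite $X$. We write $\partial W$ for the set of these ends. We call $W$ *compact* if, for every finite $X$, it meets only finitely many components of $G-X$. If $W$ is not compact, then by the pigeonhole principle it meets infinitely many full components of $G-S$ for some critical cut $S$.

We use the *direction theorem* [8, Theorem 2.2]: if a component $f(X)$ of $G-X$ is chosen for every finite $X$, with $f(X')\subseteq f(X)$ whenever $X\subseteq X'$, then $f=C(\,\cdot\,,\omega)$ for some end $\omega$.

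**Lemma 2.2.** *Let $W$ be compact, and let a finite set $X_\omega$ be given for each $\omega\in\partial W$. Then finitely many of the components $C(X_\omega,\omega)$ together contain almost all of $W$ and all ends in $\partial W$. In particular, $\partial W\ne\emptyset$ if $W$ is infinite.*

A vertex *dominates* $\omega$ if it lies in $X\cup C(X,\omega)$ for every finite $X$. The *vertex degree* of $\omega$ is the largest number of disjoint rays in $\omega$. The end is *thin* if this is finite and *thick* otherwise. A thin end has only finitely many dominating vertices [6, Lemma 2.3], so $\Delta(\omega)$ is finite. For thick ends we put $\Delta(\omega)=\infty$.

**Lemma 2.3** (cf. [11, 12]). *Suppose that the set $D$ of vertices dominating $\omega$ is finite. Let $C=C(D,\omega)$ and $z\in C$.*

1. *Some sequence of finite sets of size at most $\Delta(\omega)$ converges to $\omega$. No subset of $C$ of finite diameter in $G[C]$ accumulates at $\omega$.*
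2. *If $(X_n)$ converges to $\omega$, then $\liminf|X_n|\ge\Delta(\omega)$. For large $n$ there are cuts $S_n\subseteq X_n$ that separate $z$ and $\omega$ minimally and converge to $\omega$. Each vertex of $D$ lies in almost all $S_n$, and each other vertex in only finitely many.*

### 2.2 Tree-decompositions and automorphism groups

Let $(T,(P_t))$ be a tree-decomposition of $G$ of *finite adhesion*, meaning that the *adhesion set* $P_e=P_s\cap P_t$ of each edge $e=st$ is finite. The two *sides* of $e$ are the unions of the parts over the two components of $T-e$.

An end $\omega$ directs each edge $e$ to the side containing $C(P_e,\omega)$. These directions point to a node or an end of $T$, and we say that $\omega$ *lives* there. If all parts are finite, then $\omega$ lives in an end. If it lives in an end $\eta$, the adhesion sets along any ray in $\eta$ converge to $\omega$.

The decomposition *displays the ends* of $G$ if

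- "lives in" is a bijection from the ends of $G$ to the ends of $T$, and
- whenever $\omega$ lives in $\eta$, the vertices lying in almost all parts along a ray in $\eta$ are exactly those dominating $\omega$.

It also *displays their degrees* if $\liminf|P_e|=\Delta(\omega)$ along each such ray. The second requirement comes from [1] and is not made in [6]. Without it, an exhaustion by finite sets would display the end of any countable one-ended graph.

The decomposition is *invariant* if $\Gamma$ acts on $T$ with $P_{\gamma t}=\gamma P_t$.

We use the *independence property* from [6]. If an automorphism $\gamma$ fixes a vertex set $C$ setwise and $N(C)$ pointwise, then the map that equals $\gamma$ on $C$ and the identity elsewhere is an automorphism. Hence, if $N(C)$ is finite, the automorphisms supported on $C$ induce on $C\cup N(C)$ a subgroup of finite index in the group induced by the setwise stabiliser $\Gamma_C$.

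**Lemma 2.4** (Tits [17]). *Let a group $\Lambda$ act on a tree without inverting an edge. If $\Lambda$ has a finite orbit, it fixes a node. If it fixes no node, then either some element translates along a double ray, or there is an end $\eta$ such that every element fixes some ray in $\eta$ pointwise.*

## 3 Invariant nested sets

In this section we prove Theorem 3.7, which implies Theorem 1.3. Following [10], we work with separators rather than separations. For the crossing relation in finite graphs see [16].

A cut $S$ *splits* a vertex set if that set meets two components of $G-S$. If $S$ splits a cut $U$, then $S$ meets every full component $C$ of $G-U$, since otherwise $C\cup(U\setminus S)$ would be connected in $G-S$. Hence $U$ splits $S$ as well. In this case $S$ and $U$ *cross*. No cut crosses a critical cut.

A set of cuts is *nested* if no two members cross, and *discrete* if every cut crosses only finitely many members. Thus (E1) says that an invariant discrete set captures $\omega$. The terms *crossing-connected* and *crossing component* refer to the graph on the cuts in which crossing cuts are adjacent. We write $\mathcal A^\perp$ for the set of cuts that cross no member of $\mathcal A$.

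**Lemma 3.1.**

1. *Every set of cuts of bounded size is discrete.*
2. *If a cut $U$ splits the union of a crossing-connected set $\mathcal C$, then it crosses a member of $\mathcal C$.*

*Proof.* A cut that crosses $U$ separates two vertices of $U$ minimally, so (1) follows from Lemma 2.1.

For (2), suppose that $U$ crosses no member of $\mathcal C$, and let $R,S\in\mathcal C$ cross. Neither is contained in $U$, as the other would then split $U$. So $R\setminus U$ and $S\setminus U$ are non-empty subsets of components $D_R$ and $D_S$ of $G-U$. It suffices to show that $D_R=D_S$.

Suppose not. Each full component of $G-R$ contains a neighbour of a vertex in $D_R$. It also contains a vertex of $S$, which lies outside $D_R$. It therefore meets $U$. So $R$ splits $U$, a contradiction. ∎

**Corollary 3.2.** *Every crossing component is countable, and its union is compact.*

*Proof.* Countability follows from (1). By (2), no critical cut splits the union. ∎

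Let $\mathcal C$ be a finite non-empty crossing-connected set. Its *corners* are the sets $N(C)$, where $C$ is a component of $G-\bigcup\mathcal C$. If $\omega$ lies in $C$, we speak of the corner *at* $\omega$. It shields $\omega$ from every member of $\mathcal C$.

**Lemma 3.3.** *Every corner $N(C)$ of $\mathcal C$ is a cut. A cut that crosses it meets $C$, and so is not in $\mathcal C$, but crosses a member of $\mathcal C$. In particular, if $\mathcal C\subseteq\mathcal A^\perp$ then its corners lie in $\mathcal A^\perp$.*

*Proof.* For $S\in\mathcal C$ choose a full component $D_S$ of $G-S$ not containing $C$. It avoids $C\cup N(C)$. If $R,S\in\mathcal C$ cross, then $R$ has a vertex in $D_S$, and this vertex has a neighbour in $D_R$. So the union of the $D_S$ is connected. Every vertex of $N(C)$ has a neighbour in this union, and hence $G-N(C)$ has a second full component. The rest follows from Lemma 3.1(2), since $C$ is full. ∎

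Fix a set $\mathcal A$ of cuts and let $\mathcal B=\mathcal A^\perp$. A *target* is an end or a member of $\mathcal A\setminus\mathcal B$. A target $U$ of the second kind is split by a member of $\mathcal A$, so it is not contained in any $S\in\mathcal B$. It therefore meets exactly one component of $G-S$, which we denote by $C(S,U)$. A cut $S\in\mathcal B$ *distinguishes* targets $p,q$ if $C(S,p)\ne C(S,q)$.

**Lemma 3.4.** *Let $R,S\in\mathcal B$ cross, let $R$ distinguish $p,q$, and let $S$ distinguish $p',q'$. Suppose that the two pairs coincide, or that one of the cuts fails to distinguish the other's pair. Then $\{R,S\}$ has corners $R'$ and $S'$ such that*

- *$R'$ distinguishes $p,q$ and $S'$ distinguishes $p',q'$;*
- *$|R'|+|S'|\le|R|+|S|$;*
- *every cut crossing both $R'$ and $S'$ crosses both $R$ and $S$.*

*Proof.* We can name the targets so that both cuts distinguish $p$ from $p'$. If the pairs coincide, take $p'=q$. If, say, $S$ does not distinguish $p,q$, first choose $p'$ with $C(S,p')\ne C(S,p)=C(S,q)$, and then $p$ with $C(R,p)\ne C(R,p')$.

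We assign to $p$ a component $C_p$ of $G-(R\cup S)$. If $p$ is an end, take the one in which it lies. If $p$ is a cut $U$, then by Lemma 3.1(2) some full component of $G-U$ avoids $R\cup S$, and we take the component containing it. In both cases $C_p\subseteq C(R,p)\cap C(S,p)$ and $C(N(C_p),p)=C_p$. Define $C_{p'}$ in the same way.

Then $R'=N(C_p)$ and $S'=N(C_{p'})$ distinguish the required pairs. Both $R$ and $S$ separate $C_p$ from $C_{p'}$. So $R'\cap S'\subseteq R\cap S$, which gives the inequality. A cut crossing $R'$ and $S'$ meets $C_p$ and $C_{p'}$, so it is split by both $R$ and $S$. ∎

Let $x_j(S)$ be the number of cuts of size at most $j$ that cross $S$. The *weight* of $S$ is
$$(|S|,x_1(S),\dots,x_{|S|}(S)).$$
Weights are well-ordered lexicographically. A member of $\mathcal B$ is *optimal* for two targets if it has least weight among the members of $\mathcal B$ distinguishing them.

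The idea of minimising crossing numbers is that of Dunwoody and Krön [9]. For $\mathcal A=\emptyset$, the next statement is a version of results in [5, 10].

**Proposition 3.5.** *The cuts that are optimal for some pair of targets form a nested set.*

*Proof.* Suppose that optimal cuts $R$ and $S$ cross. If each distinguishes the other's pair, they have equal weight and we may take the pairs to coincide. So Lemma 3.4 applies. By optimality, $|R'|=|R|$ and $|S'|=|S|$.

Put $k=\min(|R|,|S|)$ and $x=(x_1,\dots,x_k)$. Optimality gives $x(R')+x(S')\ge x(R)+x(S)$ lexicographically. By Lemmas 3.3 and 3.4, the reverse inequality holds in each coordinate. It is strict in the last coordinate, since the smaller of $R,S$ crosses the other but neither corner. This is a contradiction. ∎

**Corollary 3.6.** *Let $\mathcal A$ be an invariant set of cuts, $U$ a cut, $\mathcal B=(\mathcal A\cup\Gamma U)^\perp$ and $b\ge|U|$. There is an invariant nested set $\mathcal M\subseteq\mathcal B_{\le b}$ such that every end shielded from $U$ by a member of $\mathcal B_{\le b}$ is shielded from $U$ by a member of $\mathcal M$.*

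*Proof.* If $U\in\mathcal B$, take $\Gamma U$. Otherwise $U$ is a target, and we take the optimal cuts of size at most $b$. ∎

**Theorem 3.7.** *Let $\mathcal A$ be an invariant set of cuts and $\mathcal B=\mathcal A^\perp$. There is an invariant nested set $\mathcal E\subseteq\mathcal B$ such that, for every $k$, each end captured by $\mathcal B_{\le k}$ is captured by $\mathcal E_{\le k}$.*

*Proof.* Let $\mathcal M$ consist of the members of $\mathcal B$ that are optimal for a pair of ends. It is invariant and nested.

For an end $\omega$ captured by some $\mathcal B_{\le k}$, let $k=k(\omega)$ be the least such number. Then $\mathcal M_{\le k}$ distinguishes $\omega$ from every other end. Call $\omega$ *missed* if $\mathcal M_{\le k}$ does not capture it. In that case the set
$$\mathcal L_\omega=\mathcal M_{\le k}\cup\mathcal B_{<k}$$
does not capture it either.

For a missed end $\omega$, call a cut $S\in\mathcal B_{\le k}\cap\mathcal M^\perp$ *$\omega$-central* if no member of $\mathcal L_\omega$ shields $\omega$ from $S$. Such a cut has size exactly $k$. It meets $C(R,\omega)$ for every $R\in\mathcal M_{\le k}$, and $C(S,\omega)$ is full.

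*Step 1. The $\omega$-central cuts capture $\omega$.*

Let $(U_n)$ be a sequence in $\mathcal B_{\le k}$ converging to $\omega$. After deleting finitely many terms, no member of $\mathcal L_\omega$ shields $\omega$ from any $U_n$. Fix $U=U_n$. We first find $S\in\mathcal B_{\le k}$ that shields $\omega$ from $U$ and crosses no member of $\mathcal M_{\le k}$.

Let $\mathcal M_U$ be the finite set of members of $\mathcal M_{\le k}$ crossing $U$. If it is empty, take $S=U$. Otherwise $U$ is a target for $\mathcal B'=(\mathcal A\cup\mathcal M_U\cup\{U\})^\perp$. By Lemma 3.1(1), $\mathcal B'$ contains almost all $U_m$. So we can choose $S\in\mathcal B'_{\le k}$ that distinguishes $U$ from $\omega$ and crosses as few members of $\mathcal M_{\le k}$ as possible.

Suppose that $S$ crosses $R\in\mathcal M_{\le k}$. Then $R\notin\mathcal M_U$, so $R\in\mathcal B'$. Also $R$ does not distinguish $U$ from $\omega$. Apply Lemma 3.4 in $\mathcal B'$, using a pair of ends for which $R$ is optimal. As $|R'|\ge|R|$, we have $|S'|\le|S|$. By Lemma 3.3, $S'$ crosses only members of $\mathcal M$ that cross $S$, and it does not cross $R$. This contradicts the choice of $S$.

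No member of $\mathcal L_\omega$ shields $\omega$ from $S$, as it would also shield $\omega$ from $U$. It remains to show that $S$ crosses no $R\in\mathcal M$ with $|R|>k$. Let $R$ be optimal for ends $\alpha,\beta$ with $\alpha\ne\omega$, and let $B\in\mathcal M_{\le k}$ distinguish $\alpha$ from $\omega$. Both $\alpha$ and $\beta$ lie in $C(B,\alpha)$, so $R$ meets this component. Meanwhile $S$ meets $C(B,\omega)$. Thus $B$ splits $R\cup S$ but crosses neither. By Lemma 3.1(2), $R$ and $S$ do not cross.

*Step 2. If $S$ is $\omega$-central and $S'$ is $\omega'$-central with $\omega\ne\omega'$, then $S$ and $S'$ are distinct and do not cross.*

A cut that is optimal for $\omega,\omega'$ has size at most $\min(k(\omega),k(\omega'))$. So it splits $S\cup S'$, but it crosses neither. Now apply Lemma 3.1(2).

*Step 3. A sequence of $\omega$-central cuts converging to $\omega$ has only finitely many terms in each $\Gamma$-orbit.*

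Otherwise it has terms $S$ and $\gamma S$ with $C(\gamma S,\omega)\subsetneq C(S,\omega)$. Step 2 gives $\gamma\omega=\omega$. So the cuts $U_j=\gamma^{-j}S$ for $j\ge0$ are $\omega$-central, and the components $C_j=C(U_j,\omega)$ increase strictly. As $U_{j+1}$ avoids $C_j$, it does not cross $U_j$. The two cuts are distinct and have equal size. Hence $U_{j+1}$ meets exactly one component $D_j$ of $G-U_j$, and $D_j\ne C_j$.

Any full component of $G-U_{j+1}$ other than $C_{j+1}$ avoids $U_j\subseteq C_{j+1}\cup U_{j+1}$ and has a neighbour in $D_j$. So it is contained in $D_j$. It follows that $U_{j+1}\subseteq D_j\cup N(D_j)$, and so $N(D_j)\in\mathcal B$ shields $\omega$ from $U_{j+1}$. By centrality $|N(D_j)|=k$. Thus every $D_j$ is full, and consequently $D_{j+1}\subseteq D_j$.

A vertex in all $D_j$ would be separated minimally from a vertex of $C_0$ by every $U_j$, contrary to Lemma 2.1. So $\bigcap_jD_j=\emptyset$. By the direction theorem, there is an end $\alpha\ne\omega$ such that every $C(X,\alpha)$ contains almost all $D_j$. Let $R\in\mathcal M_{\le k}$ distinguish $\alpha$ from $\omega$. For large $j$, the cut $U_{j+1}$ meets both $C(R,\alpha)$ and $C(R,\omega)$. This contradicts $U_{j+1}\in\mathcal M^\perp$.

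*Step 4. Construction of $\mathcal E$.*

Choose one end $\omega$ from each orbit of missed ends, and a sequence $(S_n)$ of $\omega$-central cuts converging to it. By Step 3 and Lemma 3.1(1), for each cut $U$ only finitely many $S_m$ cross a member of $\Gamma U$.

We choose cuts $R_1,R_2,\dots$ recursively. Put
$$\mathcal A_n=\mathcal A\cup\mathcal M\cup\Gamma R_1\cup\dots\cup\Gamma R_{n-1}.$$
For large $m$, the cut $S_m$ lies in $(\mathcal A_n\cup\Gamma S_n)^\perp$ and shields $\omega$ from $S_n$. Corollary 3.6 gives $R_n\in\mathcal A_n^\perp$ of size at most $k(\omega)$ that shields $\omega$ from $S_n$ and has a nested orbit. The $R_n$ are $\omega$-central and converge to $\omega$.

Let $\mathcal E$ consist of $\mathcal M$ and the orbits $\Gamma R_n$ for all the chosen ends. It is nested by construction and Step 2. ∎

*Proof of Theorem 1.3.* Apply Theorem 3.7 with $\mathcal A=\emptyset$, and use Lemma 2.3. ∎

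## 4 Capturing all ends

The aim of this section is the following.

**Theorem 4.1.** *Some invariant nested set of cuts captures all ends of $G$ if and only if every end satisfies (E1).*

We add finitely many orbits at a time. The first lemma shows that doing so preserves (E1).

**Lemma 4.2.** *Let $\mathcal N$ be invariant, nested and discrete, and let $\mathcal F$ be an invariant discrete set capturing $\omega$. Then some invariant discrete set $\mathcal F'\subseteq\mathcal N^\perp$ captures $\omega$. If $\mathcal F$ has finitely many orbits, so has $\mathcal F'$.*

*Proof.* For $S\in\mathcal F$, let $\mathcal C_S$ consist of $S$ and the members of $\mathcal N$ crossing it. Let $\mathcal F'$ be the set of all corners of the sets $\mathcal C_S$. Each $S$ contributes finitely many, and $\mathcal F'$ captures $\omega$.

We use Lemma 3.3 twice. A member of $\mathcal N$ crossing a corner of $\mathcal C_S$ would cross $S$ without belonging to $\mathcal C_S$. So $\mathcal F'\subseteq\mathcal N^\perp$. If any cut $U$ crosses a corner of $\mathcal C_S$, then $S$ crosses either $U$ or a member of $\mathcal N$ that crosses $U$. This leaves finitely many choices for $S$, so $\mathcal F'$ is discrete. ∎

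The next lemma is the main step. Its Claim 2 adapts the argument of Beardon and Maskit [3] that a Dirichlet domain of a Kleinian group does not accumulate at a conical limit point.

**Lemma 4.3.** *Suppose that every end satisfies (E1). Let $\mathcal N$ be an invariant nested set with finitely many orbits. Let $\mathcal C$ be a crossing component with more than one member, let $W=\bigcup\mathcal C$, and let $U\in\mathcal C$. Then the orbits of finitely many members of $\mathcal C$ can be added to $\mathcal N$ so that the result is nested and every end in $\partial W$ is shielded from $U$ by one of its members.*

*Proof.* A cut that shields an end in $\partial W$ from $U$ belongs to $\mathcal C$. Indeed, either it splits $W$, or it contains $U$ and crosses every cut that $U$ crosses. By Corollary 3.2 and Lemma 2.2, it therefore suffices to find any invariant nested superset of $\mathcal N$ with the shielding property.

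Put $\mathcal B=(\mathcal N\cup\Gamma U)^\perp$. If $U\in\mathcal B$, then $\mathcal N\cup\Gamma U$ will do. So assume that $U\notin\mathcal B$. Then all members of $\Gamma U$ are targets.

Call two members of $\Gamma U$ equivalent if they lie in the same crossing component and no member of $\mathcal B$ distinguishes them. This relation is invariant. Let $\Lambda$ be the stabiliser of the class of $U$. Then this class is $\Lambda U$, and $\Lambda$ preserves $\mathcal C$. Let $Z$ be the set of ends in $\partial W$ that no member of $\mathcal B$ distinguishes from $U$.

**Claim 1.** *For each $\omega\in Z$ there are a cut $S$ crossing $U$ and elements $\lambda_n\in\Lambda$ such that $(\lambda_nS)$ converges to $\omega$.*

We first show that every $R\in\mathcal N^\perp$ shielding $\omega$ from $U$ crosses a member of $\Lambda U$. Take a counterexample $R$ that crosses as few members of $\Gamma U$ as possible. As $\omega\in Z$, we have $R\notin\mathcal B$. So $R$ crosses some $U'\in\Gamma U\setminus\Lambda U$. Since $R$ and hence $U'$ lie in $\mathcal C$, some $B\in\mathcal B$ distinguishes $U'$ from $U$.

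The component $C(B,\omega)=C(B,U)$ meets $R$, because $R$ shields $\omega$ from $U$. So $B$ splits $R\cup U'$, and therefore crosses $R$. The corner of $\{B,R\}$ at $\omega$ lies in $\mathcal N^\perp$ and shields $\omega$ from $U$. It crosses only members of $\Gamma U$ that cross $R$. It does not cross $U'$, which avoids $C(B,\omega)$. This contradicts the choice of $R$.

By Lemma 4.2, some invariant discrete set $\mathcal F'\subseteq\mathcal N^\perp$ contains a sequence $(S_n)$ converging to $\omega$. For large $n$, the cut $S_n$ crosses some $\lambda_nU$ with $\lambda_n\in\Lambda$. The cuts $\lambda_n^{-1}S_n\in\mathcal F'$ all cross $U$, so infinitely many of them coincide. This proves Claim 1.

Enumerate $\mathcal C$ as $Q_1,Q_2,\dots$ and put $\varepsilon_j=2^{-j}/(1+\max_{i\le j}x_j(Q_i))$. For finite $X\subseteq W$ let
$$\mu(X)=\sum_{R\text{ a cut splitting }X}\varepsilon_{|R|}.$$
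Each $\mu(Q_i)$ is finite. Every finite $X\subseteq W$ is covered by a finite crossing-connected subset of $\mathcal C$, so $\mu(X)$ is finite by Lemma 3.1(2). Also $\mu$ is $\Lambda$-invariant. Define
$$W_0=\{v\in W:\ \mu(U+v)\le\mu(\lambda U+v)+1\text{ for all }\lambda\in\Lambda\}.$$
Given $v\in W$, choose $\lambda$ with $\mu(\lambda U+v)$ within $1$ of its infimum. Then $\lambda^{-1}v\in W_0$. So $\Lambda W_0=W$.

**Claim 2.** *$W_0$ accumulates at no end in $Z$.*

Let $\omega\in Z$, and take $S$ and $\lambda_n$ from Claim 1. Put $S_n=\lambda_nS$, $U_n=\lambda_nU$ and $C_n=C(S_n,\omega)$. Passing to a subsequence, we may assume that the $S_n$ are distinct, do not cross $S$, and shield $\omega$ from $U$, and that the $C_n$ decrease strictly. For $v\in W\cap C_n$ we compare the cuts splitting $U+v$ with those splitting $U_n+v$.

Suppose that $R$ splits $U_n+v$ and crosses none of $S_n$, $U_n$ and $S$. By Lemma 3.1(2), $R$ does not split $S_n\cup U_n$. So $C(R,v)$ avoids $S_n$. It therefore lies in $C_n$ and avoids $U$. Moreover $U\not\subseteq R$, since $S$ splits $U$ but not $R$. Hence $R$ splits $U+v$. It follows that the cuts splitting $U_n+v$ but not $U+v$ contribute at most $2\mu(S)+\mu(U)$ to $\mu(U_n+v)$.

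Now fix $m$. Since $S_m$ does not cross $S$, it does not contain $U$. So it splits $U+v$ whenever $v\in C_n$ and $n\ge m$. By Lemma 3.1(1), each cut occurs only finitely often among the $U_n$, and for large $n$ the cut $S_m$ crosses neither $S_n$ nor $U_n$. As $C_n\subsetneq C_m$, the cut $S_n$ meets $C_m$. Lemma 3.1(2) then gives $U_n\subseteq S_m\cup C_m$. So $S_m$ does not split $U_n+v$.

Thus for every $r$ there is an $n$ such that all $v\in W\cap C_n$ satisfy
$$\mu(U+v)-\mu(U_n+v)\ge r\,\varepsilon_{|S|}-2\mu(S)-\mu(U).$$
For large $r$ the right side exceeds $1$, and then $C_n$ avoids $W_0$. This proves Claim 2.

**Claim 3.** *There is a number $b$ such that every end in $\partial W\setminus Z$ is shielded from $U$ by a member of $\mathcal B_{\le b}$.*

By Claim 2 and Lemma 2.2, there are $B_1,\dots,B_r\in\mathcal B\cap\mathcal C$ and components $E_i$ of $G-B_i$ that avoid $U$ and together contain almost all of $W_0$. Let $F\subseteq W$ be the finite set consisting of the remaining vertices of $W_0$ and the vertices of all $B_i$. For $\lambda\in\Lambda$, the component $\lambda E_i$ avoids $\lambda U$. It also avoids $U$, because $\lambda B_i$ does not distinguish these two targets. So it suffices to show that each $\alpha\in\partial W\setminus Z$ lies in some $\lambda E_i$.

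Let $B\in\mathcal B$ distinguish $\alpha$ from $U$, and put $E=C(B,\alpha)$. We show that $E\cap\Lambda F$ is finite. Take a finite crossing-connected set $\mathcal D\ni U$ whose union contains $F$. If $\lambda F$ meets $E$, then $B$ splits $\bigcup\lambda\mathcal D$, since $\lambda U$ meets $C(B,U)$. So $B$ crosses a member of $\lambda\mathcal D$. Every member of $\lambda\mathcal D$ is then reached from $B$ in at most $|\mathcal D|$ crossing steps through cuts of bounded size. By Lemma 3.1(1), only finitely many cuts are reached in this way.

Let $E'$ be the component of $G-(B\cup(E\cap\Lambda F))$ in which $\alpha$ lies. It avoids $\Lambda F$ and contains a vertex $v\in W$. Choose $\lambda$ with $v\in\lambda W_0$. As $v\notin\lambda F$, it lies in some $\lambda E_i$. Since $E'$ avoids $\lambda B_i$, we have $E'\subseteq\lambda E_i$. This proves Claim 3.

By Claim 3 and Corollary 3.6, there is an invariant nested set $\mathcal M\subseteq\mathcal B$ of cuts of bounded size that shield all ends in $\partial W\setminus Z$ from $U$. The set $\mathcal N\cup\mathcal M$ is nested and discrete. By Claim 1 and Lemma 4.2, each end in $Z$ is captured by a subset of $(\mathcal N\cup\mathcal M)^\perp$ with finitely many orbits. Theorem 3.7 gives an invariant nested set $\mathcal E\subseteq(\mathcal N\cup\mathcal M)^\perp$ capturing all ends in $Z$. Then $\mathcal N\cup\mathcal M\cup\mathcal E$ is as required. ∎

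**Lemma 4.4.** *Let $\mathcal N$ be a set of cuts, and let $U$ be a cut with crossing component $\mathcal C$. Suppose that every end in $\partial\bigcup\mathcal C$ is shielded from $U$ by a member of $\mathcal N$. Then every crossing-connected set $\mathcal D$ with $U\in\mathcal D\subseteq\mathcal N^\perp\cup\{U\}$ is finite.*

*Proof.* Otherwise $\bigcup\mathcal D$ is infinite and compact, so it accumulates at an end $\omega$. Let $R\in\mathcal N$ shield $\omega$ from $U$, and put $C=C(R,\omega)$. By Lemma 3.3, the corner $N(C)$ of $\{R\}$ crosses no member of $\mathcal D$. Since $U$ does cross a member of $\mathcal D$, it is not contained in $N(C)$. So $U$ has a vertex outside $C\cup N(C)$, while $\bigcup\mathcal D$ meets $C$. This contradicts Lemma 3.1(2). ∎

*Proof of Theorem 4.1.* A nested set $\mathcal N$ is contained in $\mathcal N^\perp$. If it captures all ends, it is therefore discrete by Lemma 4.4. This shows that (E1) is necessary.

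Conversely, choose one crossing component $\mathcal C$ from each orbit of crossing components with more than one member. Starting from the empty set, apply Lemma 4.3 in turn to the countably many members of $\mathcal C$. In the limit we get an invariant nested subset of $\Gamma\mathcal C$. The union $\mathcal N$ of these sets is nested, since cuts in different components do not cross.

By invariance, Lemma 4.4 applies to every cut that crosses some other cut. Hence $\mathcal N$ is discrete, and the crossing graph induced on $\mathcal N^\perp$ has finite components. By Lemma 4.2, $\mathcal N^\perp$ captures all ends.

Let $\mathcal N^*$ consist of the corners of these finite components. It is invariant and captures all ends. By Lemma 3.3, its members lie in $\mathcal N^\perp$ and cross no member of $\mathcal N^\perp$. So it is nested. ∎

## 5 From nested sets to tree-decompositions

In this section no end is dominated by infinitely many vertices. Until the proof of Theorem 1.2, let $\mathcal N$ be an invariant nested set capturing all ends. We add to $\mathcal N$ all critical cuts, and then all cuts contained in its members. It remains nested, because a cut that crosses a cut $S'\subseteq S$ also crosses $S$.

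The tree below is modelled on clique trees of chordal graphs. For locally finite chordal graphs, Hofer-Temmel and Lehner [13] build these from independent local choices, and Jacobs and Knappe [15] obtain invariant decompositions into cliques.

Call a vertex set *unsplit* if no member of $\mathcal N$ splits it. This is a condition on its pairs of vertices. Edges of $G$ and members of $\mathcal N$ are unsplit. For unsplit $Q$, let $L(Q)$ be the set of vertices $v\notin Q$ such that $Q+v$ is unsplit. Let $\Sigma(u,v)$ be the set of members of $\mathcal N$ that separate $u$ and $v$ minimally. It is empty exactly when $\{u,v\}$ is unsplit.

**Lemma 5.1.**

1. *Every unsplit set is finite, and so is every $\Sigma(u,v)$.*
2. *For $S\in\mathcal N$, a component $C$ of $G-S$ meets $L(S)$ if and only if it is full.*
3. *If $u,v\in L(Q)$ and $Q\notin\Sigma(u,v)$, there is a sequence $u=u_0,\dots,u_m=v$ in $L(Q)$ whose consecutive pairs are unsplit.*

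*Proof.* (1) An infinite unsplit set $Q$ is compact, as $\mathcal N$ contains the critical cuts. So it accumulates at an end $\omega$. Let $(S_n)$ be a sequence in $\mathcal N$ as in Lemma 2.3(2). Then $Q\subseteq S_n\cup C(S_n,\omega)$ for all $n$. Each vertex of $Q$ thus lies in almost all $S_n$ and dominates $\omega$, a contradiction. If $\Sigma(u,v)$ were infinite, Lemma 2.1 would give an infinite unsplit set.

For the other parts we observe that
$$R\in\Sigma(u,v)\text{ and }r\in R\quad\Longrightarrow\quad\Sigma(r,v)\subseteq\Sigma(u,v)\setminus\{R\}.\tag{$*$}$$
Indeed, any $R'\in\Sigma(r,v)$ meets $C(R,v)$, since $r$ has a neighbour there. So it avoids $C(R,u)$, and hence $u\in C(R',r)$.

(2) If $C$ is not full, then $N(C)\in\mathcal N$ splits $S+c$ for every $c\in C$. If $C$ is full, choose $c\in C$ minimising $\sum_{s\in S}|\Sigma(c,s)|$. Suppose that some $R$ lies in $\Sigma(c,s)$ with $s\in S$. Then $R$ has a vertex $r\in C$. For $s'\in S\cap R$ the set $\Sigma(r,s')$ is empty. For $s'\in S\setminus R$ we have $R\in\Sigma(c,s')$, as $R$ does not split $S$. By $(*)$, the vertex $r$ gives a smaller sum than $c$. Hence $c\in L(S)$.

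(3) We use induction on $|\Sigma(u,v)|$, the case $0$ being trivial. Any $R\in\Sigma(u,v)$ contains $Q$, and properly so. Pick $r\in R\setminus Q$. Then $r\in L(Q)$, and by $(*)$ the induction hypothesis applies to $u,r$ and to $r,v$. ∎

We now define a graph $T$. Its *nodes* are the members of $\mathcal N$ and the maximal unsplit sets. A *flap* is a full component of $G-S$ for some $S\in\mathcal N$. For each flap $C$ choose a node $K(C)$ with
$$N(C)\subsetneq K(C)\subseteq N(C)\cup C,$$
which is possible by Lemma 5.1(2). Join $N(C)$ to $K(C)$ by an edge $e_C$. Let $T^C$ be the subgraph induced by all admissible choices for $K(C)$.

**Lemma 5.2.** *For any choice of $K$, the graph $T$ is a tree, and taking each node as its own part gives a tree-decomposition of $G$. Each $T^C$ is a subtree. All nodes meeting a flap $C$ lie in the component of $T-e_C$ that contains $K(C)$.*

*Proof.* Suppose that $T$ has a cycle, and let $S$ be a smallest node on it. Its neighbours on the cycle meet different components of $G-S$. But each node of the cycle other than $S$ meets exactly one component of $G-S$. Adjacent such nodes meet the same one, since one contains the other. This is a contradiction.

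For unsplit $Q$, let $T_Q$ be induced by the nodes containing $Q$. We show that $T_Q$ is connected. By Lemma 5.1(1) there is no infinite ascending chain of unsplit sets, so we may assume this for all $T_{Q+v}$ with $v\in L(Q)$. The case of maximal $Q$ is trivial.

If $Q$ is not a node, then the $T_{Q+v}$ cover the nodes of $T_Q$, and their union is connected by Lemma 5.1(3). Now let $Q\in\mathcal N$, and let $C$ be a full component of $G-Q$. The $T_{Q+v}$ with $v\in L(Q)\cap C$ cover the nodes of $T^C$. So $T^C$ is connected by Lemma 5.1(3), as a sequence starting in $C$ stays in $C$. The edges $e_C$ join these subtrees to $Q$, and by Lemma 5.1(2) there are no other nodes in $T_Q$.

Taking $Q=\emptyset$ shows that $T$ is a tree. Taking $Q$ to be a vertex or an edge of $G$ gives the axioms of a tree-decomposition. Finally, the nodes meeting a flap $C$ form a subtree that contains $K(C)$ but not $N(C)$. ∎

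**Lemma 5.3.** *This tree-decomposition displays the ends of $G$. If all ends $\omega$ are thin and captured by $\mathcal N_{\le\Delta(\omega)}$, it displays their degrees.*

*Moreover, let $\eta$ be an end of $T$, and let $W$ be an infinite vertex set such that, for each edge of $T$, almost all of $W$ lies on the side of $\eta$. Then $\partial W$ consists of the end of $G$ living in $\eta$.*

*Proof.* Each end of $G$ lives in an end of $T$, as the parts are finite. Two distinct ends are separated minimally by some $S\in\mathcal N$. By Lemma 5.2 they live in different branches of $T$ at $S$.

Let $\eta$ and $W$ be as in the statement. Every end in $\partial W$ lives in $\eta$. For $S\in\mathcal N$, at most one of the edges $e_C$ with $N(C)=S$ leads from $S$ towards $\eta$. By Lemma 5.2, $W$ therefore meets only finitely many full components of $G-S$. So $W$ is compact and $\partial W\ne\emptyset$. This proves the last assertion. Applied to the union of the nodes on a ray, it shows that "lives in" is a bijection.

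Let $\omega$ live in $\eta$. Take $z$ and cuts $S_n\in\mathcal N$ as in Lemma 2.3(2), and put $C_n=C(S_n,\omega)$. By Lemma 5.2, the edge $e_{C_n}$ separates the nodes containing $z$ from $\eta$. So these edges, of which there are infinitely many, lie on one ray in $\eta$. Their adhesion sets are the $S_n$. The statements on dominating vertices and degrees now follow from Lemma 2.3(2). ∎

When a subgroup of $\Gamma$ acts on a subtree of $T$, we always mean the action induced on the nodes as vertex sets. It inverts no edge, since adjacent nodes have different sizes.

**Corollary 5.4.** *An automorphism of $G$ that acts on a subtree of $T$ and fixes an end $\eta$ of it also fixes the end of $G$ living in $\eta$.*

*Proof.* Let $W$ be the union of the nodes on a ray of the subtree in $\eta$. The automorphism changes $W$ by finitely many vertices, so it preserves $\partial W$. ∎

**Lemma 5.5.** *For every $\Lambda\le\Gamma$ we can choose $K$ so that either $K$ is $\Lambda$-equivariant, or there is a flap $C$ whose stabiliser $\Lambda_C$ acts on $T^C$ without fixing a node.*

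*Proof.* Call a flap $C$ *good* if $\Lambda_C$ fixes an admissible choice for $K(C)$. Define $K$ equivariantly on the orbits of good flaps, and arbitrarily on the other flaps. If some flap is not good, take such a flap $C$ with $N(C)$ maximal under inclusion. Every edge of $T^C$ is of the form $e_{C'}$ with $N(C')\supsetneq N(C)$, and then $C'$ is good. So $\Lambda_C$ acts on $T^C$, and it fixes no node. ∎

*Proof of Theorem 1.2.* Thin ends satisfy (E1) by Lemmas 2.3 and 3.1(1). Undominated ends satisfy (E2) by Lemma 2.3(1), since the orbits of a vertex stabiliser have finite diameter. So (3) says that all ends satisfy both conditions. Clearly (2) implies (1).

*(3) implies (2).* Take $\mathcal N$ from Theorem 4.1, or from Theorem 1.3 if all ends are thin. By Lemmas 5.2 and 5.3, it suffices to choose $K$ equivariantly. If that is impossible, Lemma 5.5 gives a flap $C$ such that $\Gamma_C$ acts on $T^C$ without a fixed node. Let $\Lambda$ be the group of automorphisms supported on $C$. It fixes no node of $T^C$ either, since otherwise $\Gamma_C$ would have a finite orbit by the independence property.

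We claim that there are a ray $t_0t_1\dots$ in an end $\eta$ of $T^C$ and elements $\lambda_n\in\Lambda$ fixing $\eta$, such that the edge $t_nt_{n+1}$ separates $\lambda_nt_0$ from $t_0$. If $\Lambda$ contains a translation, take its powers. Otherwise take $\eta$ from Lemma 2.4, any ray in $\eta$, and any $\lambda_n$ that moves $t_n$. The first node $t_j$ fixed by $\lambda_n$ has $j>n$, and the path from $t_j$ to $\lambda_nt_0$ avoids $t_{j-1}$. This proves the claim.

Let $\omega$ live in $\eta$. It lies in $C$, and by Corollary 5.4 every $\lambda_n$ fixes it. There are infinitely many distinct nodes $\lambda_nt_0$, so $\{\lambda_nw:n\in\mathbb N\}$ is infinite for some vertex $w\in t_0$. By Lemma 5.3 this set accumulates at $\omega$. Now take $v$ in a full component of $G-N(C)$ other than $C$. It does not dominate $\omega$ and is fixed by every $\lambda_n$. This contradicts (E2).

*(1) implies (3).* Let $(T,(P_t))$ be as in (1), and let $\mathcal F$ be the set of cuts contained in adhesion sets. It is invariant, and it captures all ends by Lemma 2.3(2).

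Suppose that infinitely many members of $\mathcal F$ cross a cut $U$. Then infinitely many of them separate the same two vertices of $U$ minimally. Lemma 2.1 gives an infinite set $Y$ any two of whose vertices lie in a common part. By Corollary 3.2, $Y$ is compact, so it accumulates at an end $\omega$. For each edge $e$ of $T$, the set $Y$ meets $C(P_e,\omega)$, and therefore lies entirely on the side of $e$ that contains this component. So each vertex of $Y$ lies in almost all parts along a ray of the end in which $\omega$ lives. All these vertices dominate $\omega$, a contradiction. Thus $\mathcal F$ is discrete, and (E1) holds.

Finally, let $\omega$ live in $\eta$, and suppose that $v$ does not dominate $\omega$. The nodes whose parts contain $v$ form a subtree with no ray in $\eta$. So there is a unique ray in $\eta$ that meets this subtree exactly in its first node. The stabiliser of $v$ and $\omega$ fixes this ray pointwise. Any vertex $w$ lies outside $C(P_e,\omega)$ for some edge $e$ of the ray, and then so does its orbit under the stabiliser. This is (E2). ∎

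**Example 5.6.** Neither condition can be omitted. The grid $\mathbb Z^2$ has no dominated end, and by Theorem 1.6 it fails (E1).

For (E2), take a double ray, join a new vertex to all its vertices, and attach a ray at the new vertex. This is an example of Dunwoody and Krön, see [5, Figure 1]. All its ends are thin. The translations of the double ray fix the attached ray pointwise, so (E2) fails. The one-ended graph of [6, Example 3.10] also fails (E2), with $v$ any vertex of degree one.

## 6 A dichotomy for graphs without thick ends

The second case below follows the counting argument in [6, Lemma 4.3].

*Proof of Theorem 1.4.* Let $\Lambda\le\Gamma$ be infinite, with no element of infinite order that fixes two ends. We show that $|\Gamma|\ge2^{\aleph_0}$. Construct $T$ from the set in Theorem 1.3, choosing $K$ for $\Lambda$ by Lemma 5.5. One of two cases occurs.

*Case 1. $K$ is $\Lambda$-equivariant and $\Lambda$ fixes a node of $T$.*

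If all vertex orbits of $\Lambda$ are finite, its closure under pointwise convergence is an infinite compact subgroup of $\Gamma$. Such a group has at least $2^{\aleph_0}$ elements.

Otherwise some node $s$ with a finite orbit has a neighbour $t$ with an infinite orbit. The pointwise stabiliser of $s$ in $\Lambda$ has finite index, so $t$ has an infinite orbit under it too. Hence $t\not\subseteq s$, and $t=K(C)$ for a flap $C$ with $N(C)=s$. The flap $C$ has infinitely many images under the same stabiliser. These components of $G-s$ are isomorphic over $s$, so every permutation of them is induced by an automorphism of $G$.

*Case 2. A subgroup $\Lambda'\le\Lambda$ acts on a subtree $T'$ of $T$ without fixing a node.*

By Corollary 5.4, no element acts as a translation. So by Lemma 2.4 all orbits of $\Lambda'$ on $T'$ are infinite, and there is an end $\eta$ of $T'$ such that each element fixes a ray in $\eta$ pointwise. Let $\omega$ live in $\eta$. Take $z$, $S_n$ and $C_n$ as in the proof of Lemma 5.3, with $|S_n|\le k=\Delta(\omega)$. We may assume that all edges $e_n=e_{C_n}$ lie in $T'$.

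Choose $k!+1$ elements of $\Lambda'$ that map $S_1$ to distinct nodes. Choose $n$ so that they all fix $e_n$ and $C_n\subseteq C_1$. Two of them agree on $S_n$. So some $\lambda\in\Lambda'$ fixes $S_n$ pointwise and moves a vertex of $S_1\setminus S_n$.

Let $F$ be the union of the full components of $G-S_n$ other than $C_n$. The full component $C(S_1,z)$ avoids $S_n$, so $S_1\setminus S_n\subseteq C(S_n,z)\subseteq F$. By the independence property, there is a non-trivial automorphism supported on $F$.

The infinitely many edges in $\Lambda'e_n$ all point towards $\eta$. None lies on the ray from another to $\eta$, because each element of $\Lambda'$ fixes a ray in $\eta$. So the subtrees of $T$ behind these edges are disjoint. For $\gamma\in\Lambda'$, all nodes meeting $\gamma F$ lie behind $\gamma e_n=e_{\gamma C_n}$, by Lemma 5.2.

We thus have infinitely many disjoint sets $\gamma F$ with no edges between them, each supporting a non-trivial automorphism. Any subset of these automorphisms can be applied simultaneously. ∎

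## 7 One-ended and locally finite graphs

*Proof of Theorem 1.5.* Suppose that the decomposition exists. Its tree has one end, so every automorphism fixes a tail of any given ray pointwise [6, Lemma 4.1]. A finitely generated subgroup therefore preserves almost all adhesion sets along that ray. These converge to $\omega$, so almost all of them meet the invariant set $C$. This gives (1).

Suppose that some vertex $v$ lies outside $C\cup D$. As in the last paragraph of the proof of Theorem 1.2, its stabiliser fixes a ray of the tree pointwise, and so has a finite orbit in $C$. This stabiliser contains all automorphisms supported on $C$. By the independence property, $\Gamma$ has a finite orbit in $C$. This gives (2).

Conversely, assume (1) and (2). If a subgroup has a finite orbit in $C$, then all its orbits in $C$ have finite diameter in $G[C]$. By Lemma 2.3(1), none of its orbits accumulates at $\omega$. By (2), this applies to the stabiliser of every vertex outside $D$. So (E2) holds.

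For (E1), let $(U_n)$ be a sequence of cuts converging to $\omega$. By Theorem 4.1 it suffices to show the following. Given $n$ and an invariant nested set $\mathcal N$ with finitely many orbits, there is $R\in\mathcal N^\perp$ that shields $\omega$ from $U_n$ and has a nested orbit.

Let $S$ be the corner at $\omega$ of the set consisting of $U_n$ and the members of $\mathcal N$ crossing it. Then $S\in\mathcal N^\perp$ by Lemma 3.3. Let $\gamma_1S,\dots,\gamma_rS$ be the images of $S$ that cross $S$, and put $\Lambda=\langle\gamma_1,\dots,\gamma_r\rangle$. Let $\mathcal D$ be the component of $S$ in the crossing graph induced on $\Gamma S$. The neighbours of $\lambda S$ in that graph are the $\lambda\gamma_iS$, so $\mathcal D\subseteq\Lambda S$.

By (1), the compact set $\bigcup\mathcal D$ does not accumulate at $\omega$. It is therefore finite. Let $R$ be the corner of $\mathcal D$ at $\omega$. By Lemma 3.3, it lies in $\mathcal N^\perp$ and crosses no member of $\Gamma S$. By the same lemma, it then crosses none of its own images. ∎

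*Proof of Theorem 1.6.* No end is dominated, so only (E1) matters.

Suppose that the stated condition holds, and let $\omega$ be thick. Let $X_n$ be the ball of radius $n$ about a fixed vertex. By Lemma 2.3(2), there are cuts $S_n$ converging to $\omega$ such that $S_n$ avoids $\Gamma X_n$. A cut $U\subseteq X_m$ can be split by $\gamma S_n$ only if $\gamma S_n$ meets the connected set $X_m$. This forces $n<m$. So (E1) follows from Lemma 3.1(1).

Conversely, suppose that an invariant decomposition exists. By Theorem 1.2 we may take the one constructed in Section 5. Its tree is locally finite, because each node has finitely many subsets and is the neighbourhood of finitely many flaps. No vertex lies in all nodes of a ray, so each vertex lies in only finitely many nodes.

For finite $X$, the nodes meeting $\Gamma X$ therefore have bounded size. The adhesion sets along the ray belonging to a thick end converge to that end, and their sizes tend to infinity by Lemma 2.3(2). Almost all of them avoid $\Gamma X$ and separate the end from $X$. ∎

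## Appendix

*Proof of Lemma 2.1.* Let $u,v$ be the two vertices. We construct finite sets $\emptyset=Y_0\subsetneq Y_1\subsetneq\dots$, each contained in infinitely many members of $\mathcal S$. The set $Y_n$ is a proper subset of one of these members, so some $u$–$v$ path avoids it. Every member of $\mathcal S$ meets this path. Hence some vertex $y$ of the path lies in infinitely many of the members containing $Y_n$. Put $Y_{n+1}=Y_n+y$ and $Y=\bigcup_nY_n$. ∎

*Proof of Lemma 2.2.* Suppose that no finite subfamily contains almost all of $W$. Then some free ultrafilter on $W$ contains all the sets $W\setminus C(X_\omega,\omega)$. As $W$ is compact, for each finite $X$ the ultrafilter contains $W\cap f(X)$ for exactly one component $f(X)$ of $G-X$. The direction theorem gives an end $\omega\in\partial W$ with $f(X_\omega)=C(X_\omega,\omega)$, a contradiction.

Given such a finite subfamily, let $X$ consist of its sets $X_\omega$ and the uncovered vertices of $W$. For $\alpha\in\partial W$, the component $C(X,\alpha)$ meets $W$. So it meets a member of the subfamily, and is contained in it. ∎

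*Proof of Lemma 2.3.* (1) We work in $H=G[C]$, where $\omega$ is an undominated end of the same vertex degree. Put $Y_0=\{z\}$. Given $Y_n$, choose a finite set $Z_n$ such that $Y_n$ avoids both $C_H(Z_n,\omega)$ and its neighbourhood. Let $Y_{n+1}$ be a smallest set shielding $\omega$ from $Z_n$ in $H$. With $C_n=C_H(Y_n,\omega)$ we have
$$Y_{n+1}=N_H(C_{n+1})\quad\text{and}\quad Y_{n+1}\cup C_{n+1}\subseteq C_n.$$
So $C_n$ has distance greater than $n$ from $z$ in $H$. This proves the statement on sets of finite diameter, and shows that the sets $Y_n\cup D$ converge to $\omega$ in $G$.

For $n\ge1$, any finite set meeting all $Y_n$–$Y_{n+1}$ paths in $H$ shields $\omega$ from $Z_{n-1}$. It therefore has at least $|Y_n|$ vertices. By Menger's theorem there are $|Y_n|$ disjoint such paths. Concatenating these path systems gives $|Y_n|$ disjoint rays in $\omega$. Hence $|Y_n\cup D|\le\Delta(\omega)$.

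(2) Put $C_n=C(X_n,\omega)$. A vertex outside $D$ lies in only finitely many of the sets $C_n\cup N(C_n)$. For large $n$, let $E_n$ be the component of $G-N(C_n)$ containing $z$, and put $S_n=N(E_n)\subseteq N(C_n)$. Then $S_n$ separates $z$ and $\omega$ minimally.

Each vertex of $C$ is joined to $z$ by a path in $C$, so it lies in almost all $E_n$. Each vertex of $D$ has a neighbour in $C$ and lies in no $E_n$, so it lies in almost all $S_n$. Thus $C(S_n,\omega)\subseteq C\setminus E_n$ for large $n$, and $(S_n)$ converges to $\omega$.

Finally, take finitely many disjoint rays of $\omega$ in $C$. For large $n$, the set $X_n$ meets each of them and contains $D$. So $\liminf|X_n|\ge\Delta(\omega)$. ∎
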